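\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\err}{\mathrm{Err}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{f_{\mathrm{rd}}}
\newcommand{\st}[2]{\langle #1\mid #2\rangle}

\title{Exactly When a Random Dictator Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision maker receives binary recommendations from $n$ symmetric agents. She knows their error rates, and an adversary chooses their correlation. Arieli, Babichenko, Talgam-Cohen and Zabarnyi proved that the \emph{random dictator} rule minimizes regret if both error rates are at least $1/n$. We solve the problem for every $n\ge3$, every prior and all error rates. We give a necessary and sufficient condition for random dictator to be optimal, and we find an optimal rule and the minimal regret whenever the condition fails.

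We also address two extensions that they left open. Under explicit conditions on the number of agents, following a most accurate agent minimizes regret when the agents are asymmetric, and random dictator minimizes regret with any finite number of actions, provided that each action is sometimes recommended in each state and recommendations are strictly optimal.
\end{abstract}

\section{Introduction}

A patient asks for a second and a third opinion, an editor collects several referee reports, and a factory runs more than one test on a batch. The reliability of a single source can often be read off its track record. It is much harder to learn whether the sources tend to fail together. One would therefore like to combine them in a way that does well however they are correlated.

There are two standard meanings of doing well. The \emph{minimax} criterion looks at the worst-case payoff. For two states and two actions, de Oliveira, Ishii and Lin~\cite{OIL} showed that it prescribes following the best source. The \emph{regret} criterion looks at the worst-case shortfall relative to someone who knows the correlation. Arieli, Babichenko, Talgam-Cohen and Zabarnyi~\cite{ABTZ} showed that for sufficiently many symmetric sources it prescribes following a uniformly random source, which is the \emph{random dictator} rule.

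Their theorem needs at least one expected mistake among the sources in each state. The better the sources, the more of them it requires, so it says nothing about a small panel of good experts. In this paper we remove this hypothesis. Below their threshold, the optimality of random dictator turns out to depend mainly on the \emph{balance} between false positives and false negatives.

\subsection{Our Information Aggregation Setting}

\paragraph{A leading example.}
A \emph{decision maker (DM)} must decide whether a batch is defective, which it is with probability $1/2$. Each of $n\ge3$ inspectors either flags the batch or passes it, and the DM learns the number of flags. She is compared with a \emph{Bayesian DM}, who sees the same number and knows how the inspectors are correlated.

Suppose that an inspector flags $1\%$ of the sound batches and misses $1\%$ of the defective ones. The theorem of~\cite{ABTZ} applies from $n=100$. We show that random dictator is optimal already from $n=3$.

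Now raise the miss rate to $10\%$. The theorem of~\cite{ABTZ} still needs $n\ge100$. We show that random dictator is optimal if and only if $n\ge16$. For $n\le15$ a very different rule is optimal: reject the batch whenever there are at least two flags, and randomize when there is exactly one.

\subsection{Outline of the Main Results}

Theorem~\ref{thm:main} characterizes the instances in which random dictator minimizes regret, and those in which it is the only rule to do so. For instance, if both error rates are below $1/n$, it is optimal exactly when the probabilities of a false positive and of a false negative are within a factor $\sqrt{\binom{n-1}{2}}$ of each other.

Theorem~\ref{thm:rest} solves all remaining instances. It gives an optimal rule and the minimal regret in closed form, except in a strip of parameters of width $1/n$ and its mirror image. There they are given by an explicit linear program in three values of the rule. In some instances no optimal rule is monotone.

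We then turn to asymmetric agents and to more than two actions, both posed as open problems in~\cite[Section~7]{ABTZ}. Theorems~\ref{thm:asym} and~\ref{thm:actions} give exactly optimal rules for these two settings under explicit sufficient conditions. Theorem~\ref{thm:general} combines the two settings and shows that minimax-optimal rules minimize regret up to a factor $1+O(1/n)$. This rate cannot be improved.

\subsection{Related Work}

The closest work is~\cite{ABTZ}, whose model we use. Besides the sufficient condition above, it expresses the minimal regret as a concavification gap over a polytope in $\mathbb R^{2^{n+1}}$, and works out the case of two agents with a uniform prior. We take from it two ideas: testing a rule on information structures with disjoint supports, and comparing a rule with the chord through its endpoints. The description of the feasible vote counts is due to Arieli and Babichenko~\cite{AB}.

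De Oliveira, Ishii and Lin~\cite{OIL} allow asymmetric sources and general decision problems, under the minimax criterion. Theorem~\ref{thm:asym} is the regret counterpart of their Theorem~1, and Theorem~\ref{thm:general} transfers their other solutions to regret up to a vanishing error.

Guo and Kong~\cite{GK} add corrupted agents to the model of~\cite{ABTZ}. Their Theorem~5.2 gives a random dictator result for guessing one of several states, when the adversary also chooses the distribution of the incorrect reports. In Theorem~\ref{thm:actions} the whole marginal distribution is known and the utility is arbitrary. They also prove an estimate of the form $c+O(1/n)$ for the regret under squared loss with symmetric binary signals, which is similar in spirit to Theorem~\ref{thm:general}. Regret for other classes of information structures and other kinds of reports is studied in~\cite{ABS,PCK,HXK}.

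Hiding the state in the parity of the signals is a familiar device in forecast aggregation (see, e.g.,~\cite{ABS}), and masking it by a random key is the one-time pad~\cite{Shannon}. Our extensions adapt these devices to prescribed informative marginals. Lemma~\ref{lem:parity} is a variation on Jeroslow's description of the parity polytope~\cite{Jeroslow}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} sets up the model and Section~\ref{sec:main} states the characterization. Section~\ref{sec:general} treats the remaining instances. Section~\ref{sec:ext} contains the extensions and Section~\ref{sec:concl} lists what is left open. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting}

The state is $\omega\in\{0,1\}$, with $\Pr[\omega=1]=\mu\in(0,1)$. Each of $n\ge3$ agents reports $H$ or $L$. An agent reports $H$ with probability $a$ in state $0$ and with probability $b$ in state $1$, where $a,b\in(0,1)$.\footnote{If $a=0$, guessing $1$ exactly when someone reports $H$ has zero regret. The case $b=1$ is symmetric.} As in~\cite{ABTZ}, a single report $L$ makes state $0$ more likely than state $1$, and a single report $H$ does the opposite:
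\begin{equation}\label{eq:obed}
\Delta_0:=(1-\mu)(1-a)-\mu(1-b)>0,\qquad \Delta_1:=\mu b-(1-\mu)a>0 .
\end{equation}
This implies $a<b$. We write
\[
A:=na,\qquad B:=nb,\qquad x:=(1-\mu)A,\qquad y:=\mu(n-B),\qquad e:=\frac{x+y}{n}.
\]
Thus $x$ and $y$ are the expected numbers of false positives and of false negatives, and $e$ is the probability that a given agent is wrong.

The DM and the Bayesian DM observe the number $k$ of reports $H$. An \emph{information structure} is therefore a pair $\pi=(\pi_0,\pi_1)$ of distributions of $k$, one for each state, with means $A$ and $B$. Every such pair is feasible~\cite{AB}: draw $k$, and let a uniformly random set of $k$ agents report $H$. For $i\le A\le j$ and $i'\le B\le j'$, we write $\st{i,j}{i',j'}$ for the unique structure with $\supp\pi_0\subseteq\{i,j\}$ and $\supp\pi_1\subseteq\{i',j'\}$. A structure is \emph{separating} if its two supports are disjoint.

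\subsection{Aggregation and Regret}

An \emph{aggregation rule} $f:\{0,\dots,n\}\to[0,1]$ gives the probability of guessing $1$. Its error is
\[
\err(f,\pi):=(1-\mu)\E_{\pi_0}[f]+\mu\E_{\pi_1}[1-f].
\]
The Bayesian DM uses the best rule $g:\{0,\dots,n\}\to\{0,1\}$ for $\pi$. The regret of $f$ at $\pi$ is the difference of their errors:
\begin{equation}\label{eq:reg}
\reg(f,\pi)=\max_g\big\{(1-\mu)\E_{\pi_0}[f-g]+\mu\E_{\pi_1}[g-f]\big\}.
\end{equation}
Let $\reg(f):=\max_\pi\reg(f,\pi)$ and $\reg:=\min_f\reg(f)$. A rule attaining the minimum is \emph{optimal}. We have $\reg(f,\pi)\le\err(f,\pi)$, with equality exactly when $\pi$ is separating.

The \emph{random dictator} rule is $\rd(k)=k/n$. Its error is $e$ at every $\pi$, so $\reg(\rd)\le e$. The main theorem of~\cite{ABTZ} states that if $1\le A<B\le n-1$, then $\rd$ is the unique optimal rule and $\reg=e$.

Exchanging the names of the states and of the reports replaces $(\mu,A,B,x,y)$ by $(1-\mu,n-B,n-A,y,x)$ and $f(k)$ by $1-f(n-k)$. We call this \emph{mirroring}.

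\section{Main Result}\label{sec:main}

Put $\kappa:=\sqrt{\binom{n-1}{2}}$, and consider the following two conditions, which mirror each other:
\begin{align}
A\ge1,\qquad&\text{or}\qquad B\ge2\ \text{ and }\ y\le\kappa x;\tag{L}\label{L}\\
B\le n-1,\qquad&\text{or}\qquad A\le n-2\ \text{ and }\ x\le\kappa y.\tag{H}\label{H}
\end{align}
A condition holds \emph{strictly} if it holds when its inequality involving $\kappa$ is made strict. In particular, the first alternative always counts as strict.

\begin{theorem}[Main]\label{thm:main}
Let $n\ge3$. Random dictator is optimal if and only if \eqref{L} and \eqref{H} hold, and in this case $\reg=e$. It is the unique optimal rule if and only if both conditions hold strictly.
\end{theorem}

The theorem of~\cite{ABTZ} is the case in which both first alternatives hold. The second alternatives give a threshold on $n$ that does not grow as the agents become more accurate.

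\begin{corollary}\label{cor:ratio}
Let $r:=\max\{x/y,y/x\}$, which does not depend on $n$. Random dictator is uniquely optimal for all $n\ge2+2r$. If $\mu=1/2$ and $b=1-a$, it is optimal for all $n\ge3$, and uniquely optimal for all $n\ge4$.
\end{corollary}

\begin{proof}
Let $n\ge2+2r$. Since $\Delta_1>0$, we have $b/(1-b)>x/y\ge1/r$, so $B>n/(1+r)\ge2$. Also $\kappa>(n-2)/\sqrt2>r$. Hence \eqref{L} holds strictly, and by mirroring so does \eqref{H}. If $\mu=1/2$ and $b=1-a$, then $r=1\le\kappa$, and $A<1$ implies $B=n-A>2$. So \eqref{L} holds for all $n\ge3$, and likewise \eqref{H}.
\end{proof}

To see where $\kappa$ comes from, suppose that $A<1$, $B\ge2$, and false negatives dominate. The DM would like to raise $\rd(1)$ and $\rd(2)$ by some amounts $h_1,h_2>0$. To keep the structure separating, the adversary cannot use the same count in both states. Giving the count $1$ to state $0$ and the count $2$ to state $1$ changes the error by $xh_1-yh_2/(n-2)$. The opposite assignment changes it by $xh_2/2-yh_1/(n-1)$. Both changes can be made negative exactly when $y>\kappa x$. Appendix~\ref{app:main} shows that when both conditions hold strictly, every deviation from $\rd$ can be punished. The other cases of the theorem follow from the next section.

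\paragraph{Alternative robustness approaches.}
When both conditions hold strictly, the proof shows that every $f\ne\rd$ has error above $e$ at some separating structure. Hence $\rd$ is then also the unique maximizer of the worst-case success probability, and of its worst-case ratio to the success probability of the Bayesian DM.

\section{General Regret Analysis}\label{sec:general}

It remains to treat the instances in which one of the two conditions does not hold strictly. By mirroring we may take it to be \eqref{L}, that is,
\begin{equation}\label{eq:regime}
A<1,\qquad\text{and}\qquad B<2\ \text{ or }\ y\ge\kappa x .
\end{equation}
Define
\[
c_k:=\mu\min\Big\{\frac Bk,\frac{n-B}{n-k}\Big\}\quad(k=1,2),\qquad D:=\frac yn-(1-\mu)(1-A),
\]
and $D^+:=\max\{D,0\}$. Here $c_k$ is the largest possible value of $\mu\pi_1(k)$.

The table below defines six affine functions of $(s,t,u)$. The last three are used only when $1<B<2$.
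\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\toprule
Function & Information structure\\
\midrule
$R_0=xs+D$ & $\st{0,1}{0,n}$\\
$R_1=xs+c_2(1-t)$ & $\st{0,1}{0,2}$ if $B\le2$, else $\st{0,1}{2,n}$\\
$R_2=xt/2+c_1(1-s)$ & $\st{0,2}{0,1}$ if $B\le1$, else $\st{0,2}{1,n}$\\
$R_3=xs+\mu B(1-u)/3$ & $\st{0,1}{0,3}$\\
$R_4=xt/2+\mu[(3-B)(1-s)+(B-1)(1-u)]/2$ & $\st{0,2}{1,3}$\\
$R_5=xu/3+\mu[(2-B)(1-s)+(B-1)(1-t)]$ & $\st{0,3}{1,2}$\\
\bottomrule
\end{tabular}
\end{center}
If $f(0)=0$, $f(n)=1$ and $(f(1),f(2),f(3))=(s,t,u)$, then $R_i$ is the expression in braces in \eqref{eq:reg} at the listed structure. The benchmark $g$ is the indicator of the second pair, with $0$ removed from the pair in all rows but the first.

\begin{theorem}\label{thm:rest}
Assume \eqref{eq:regime}.
\begin{enumerate}
\item[(i)] Suppose that $B\le1$ or $B\ge2$, and let
\[
t^*:=\max\Big\{\frac2n,\ 1-\frac{D^+}{c_2}\Big\},\qquad s^*:=\frac{xt^*/2+c_1-D^+}{x+c_1}.
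\]
Then $\reg=xs^*+D^+$. The rule $f^*$ that takes the values $0,s^*,t^*,1$ at $0,1,2,n$ and is affine on $\{2,\dots,n\}$ is optimal.
\item[(ii)] Suppose that $1<B<2$, and let $Q:=\{(s,t,u)\in[0,1]^3: s\ge t/2\ge u/3\ge1/n\}$. Then
\[
\reg=\min_{(s,t,u)\in Q}\ \max\{R_0,\dots,R_5\}.
\]
For any minimizer, the rule that takes the values $0,s,t,u,1$ at $0,1,2,3,n$ and is affine on $\{3,\dots,n\}$ is optimal.
\item[(iii)] Random dictator is optimal if and only if $B\ge2$ and $y=\kappa x$. In this case $\reg=e$ and $f^*\ne\rd$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:rest}. We first show that against rules of the stated shapes, the adversary needs no structure outside the table. We then show that no other rule does better.

\subsection{Examples}

If $D\le0$ in part (i), then $t^*=1$. Two reports $H$ settle the decision, and
\begin{equation}\label{eq:two}
f^*(1)=\frac{x+2c_1}{2(x+c_1)},\qquad \reg=\frac{x(x+2c_1)}{2(x+c_1)}.
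\end{equation}
This is the situation of the leading example with a miss rate of $10\%$ and $n\le15$. When the reports are less informative, optimal rules can be less intuitive.

\begin{example}\label{ex:nonmono}
Let $\mu=1/2$, $b=2a\le1/n$ and $n\ge4$. Then $D=c_2(1-2/n)$, so $t^*=2/n$ and $s^*=1/n+1/3$. Thus $f^*$ is random dictator with $f(1)$ raised by $1/3$. In fact, \emph{every} optimal rule has $f(1)>f(2)$; see the end of Appendix~\ref{app:rest}.
\end{example}

\section{Extensions}\label{sec:ext}

In this section both the DM and the Bayesian DM observe the whole profile of reports. An information structure is now any joint distribution of the state and the profile with the given prior and marginals. Error, regret and separation are defined as before.

\subsection{Non-Anonymity}

Revealing identities cannot lower the minimal regret, because at exchangeable structures a rule has the same error as its symmetrization. So under \eqref{L} and \eqref{H} the minimal regret is still $e$, and random dictator is still optimal. Subsection~6.3 of~\cite{ABTZ} asserts that the two models always have the same minimal regret. This can fail, since identities also help the Bayesian DM.

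\begin{example}\label{ex:anon}
Let $n=4$, $\mu=1/2$, $a=0.1$ and $b=0.8$. With anonymous reports, \eqref{eq:two} gives $\reg=0.14$, whereas $e=0.15$. With identities, let all agents be right with probability $0.7$. Otherwise, let the set reporting $H$ be uniform on $\{1\},\{2\},\{3,4\}$ in one state, and uniform on $\{3\},\{4\},\{1,2\}$ in the other. Both assignments of these families to the states are feasible and separating. The errors of any rule at the two structures add up to at least $0.3$. Hence the minimal regret is $0.15$.
\end{example}

\subsection{Asymmetric Agents}

Let agent $i$ have her own parameters $a_i,b_i\in(0,1)$ satisfying \eqref{eq:obed}. Write profiles as $v\in\{0,1\}^n$, with $1$ standing for $H$. Put
\[
x_i:=(1-\mu)a_i,\qquad y_i:=\mu(1-b_i),\qquad e:=\min_i\,(x_i+y_i),
\]
and let $I$ be the set of agents attaining the minimum. We measure the size of the panel by
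\[
d:=\sum_{i=1}^n\min\Big\{\frac{x_i}{e},\ \frac{y_i}{e},\ \frac12\Big\}.
\]

\begin{theorem}\label{thm:asym}
If $d\ge2$, then $\reg=e$, and following any agent in $I$ is optimal. If $d>2$, the optimal rules are exactly the convex combinations of the rules $f(v)=v_i$ with $i\in I$. The first statement is false if $2$ is replaced by any number below $3/2$.
\end{theorem}

For example, take a uniform prior and agents with arbitrary accuracies $b_i=1-a_i\in(1/2,1)$. Then $d=n/2$, so four agents suffice. In the proof (Appendix~\ref{app:asym}), the adversary gives the even profiles to one state and the odd profiles to the other, up to two exceptional profiles. The DM does not know which state received which parity.

\subsection{More Than Two Actions}\label{sub:actions}

Consider a finite state space $\Omega$ with a prior $\mu$ of full support, $m\ge2$ actions, and an arbitrary utility $U(\omega,r)$ of action $r$ in state $\omega$. Regret is the difference between the expected utilities of the Bayesian DM and the DM. Number the actions $0,\dots,m-1$, fix a best action $o(\omega)$ in each state, and let $U^{\max}:=\sum_\omega\mu_\omega U(\omega,o(\omega))$.

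The agents are symmetric, and each recommends $r$ with probability $P(r\mid\omega)$. Let $M_r:=(\mu_\omega P(r\mid\omega))_{\omega\in\Omega}$. Let $K_r$ be the cone of vectors $p\in\mathbb R^\Omega_{\ge0}$ for which $r$ maximizes $\sum_\omega p_\omega U(\omega,\cdot)$. We say that the recommendations have \emph{margin} $\delta>0$ if
\[
M_r-p\in K_r\qquad\text{for every action $r$ and every vector } 0\le p\le\delta\mu .
\]
A positive margin exists whenever all $P(r\mid\omega)$ are positive and each $r$ is the unique best action given one recommendation $r$, since $M_r$ is then interior to $K_r$. Random dictator has the same expected utility $U^{\mathrm{rd}}=\sum_{r,\omega}M_r(\omega)U(\omega,r)$ at every structure.

\begin{theorem}\label{thm:actions}
If the recommendations have margin $\delta$ and $n\ge2m/\delta$, then random dictator is optimal and $\reg=U^{\max}-U^{\mathrm{rd}}$. The same holds with anonymous reports.
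\end{theorem}

The proof (Appendix~\ref{app:actions}) splits the prior into beliefs at which a best action is certain and beliefs at which two actions tie. At a tie, the adversary encrypts the best action in the size of a small dissenting minority. This requires every action to be available as a recommendation, and the next example shows that the requirement cannot be dropped.

\begin{example}\label{ex:safe}
Take the binary model with $\mu=1/2$, $a=1/4$, $b=3/4$ and $n\ge3$. A correct guess has utility $1$ and a wrong guess has utility $0$. Add a safe action of utility $3/5$, which no agent recommends. Random dictator has regret $1/4$, attained at $\st{0,n-1}{1,n}$.

Modify it at each non-unanimous profile by moving probability $1/n$ from each guess to the safe action. If the agents disagree with probability $\xi$, this gains $\xi/(5n)$. Each state occurs together with the all-$H$ profile with probability at least $1/8-\xi$, so the Bayesian DM falls short of $1$ by at least $\frac45(1/8-\xi)^+$. The regret of the modified rule is therefore at most
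\[
\frac14-\frac{\xi}{5n}-\frac45\Big(\frac18-\xi\Big)^+\le\frac14-\frac1{40n}.
\]
\end{example}

\subsection{Arbitrary Agents and Decision Problems}

Keep the decision problem of Subsection~\ref{sub:actions}, but let agent $i$ report a signal from an arbitrary finite set, with law $P_i(\cdot\mid\omega)$. Let $U(f,\pi)$ be the expected utility of a rule, and let $U^*(\pi):=\max_fU(f,\pi)$. By the minimax theorem,
\[
G:=U^{\max}-\max_f\min_\pi U(f,\pi)=U^{\max}-\min_\pi U^*(\pi).
\]

\begin{theorem}\label{thm:general}
Suppose that each agent has two designated signals, each of probability at least $\delta>0$ in every state. Let $\lambda:=\lceil\log_2m\rceil\le n$ and $N:=\lfloor n/\lambda\rfloor$. Then every minimax-optimal rule $f$ satisfies
\[
\Big(1-\frac1{\delta N}\Big)G\le\reg\le\reg(f)\le G .
\]
\end{theorem}

In Example~\ref{ex:safe} we have $G=1/4$, so the order $1/n$ of the error term is tight.

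\begin{proof}
The upper bound holds because $U^*\le U^{\max}$. For the lower bound we may assume $\eta:=1/(\delta N)<1$, so that $N>2$. Form $\lambda$ disjoint groups of $N$ agents. Put $\varepsilon_i=2/N$ if agent $i$ is in a group, and $\varepsilon_i=0$ otherwise. Let $W_i$ be uniform on her designated signals, and define $P_i'$ in each state by
\[
(1-\varepsilon_i)\big[(1-\eta)P_i+\eta P_i'\big]+\varepsilon_iW_i=P_i .
\]
This is a distribution, since $(1-\varepsilon_i)\eta P_i'\ge\eta P_i-\varepsilon_iW_i\ge0$. Let $\pi^*$ minimize $U^*$, let $\pi'$ be any structure with marginals $P_i'$, and put $\pi^\circ:=(1-\eta)\pi^*+\eta\pi'$.

Label all signals by bits, so that each agent's designated signals get different labels. For a key $\theta\in\{0,1\}^\lambda$, define $\pi^\theta$ as follows. Draw the state and a profile from $\pi^\circ$. In group $j$, choose two agents uniformly and overwrite their signals with designated signals. The new pair of signals is uniform subject to the labels in the group summing, modulo $2$, to $\theta_j$ plus the $j$th bit of $o(\omega)$.

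Each overwritten signal has law $W_i$, so $\pi^\theta$ has marginals $P_i$. Given $\theta$, the profile reveals $o(\omega)$, so $U^*(\pi^\theta)=U^{\max}$. For a uniform key, the new signals are independent of each other, of the state and of the original profile. Hence every rule $f$ has
\[
\E_\theta[U(f,\pi^\theta)]\le U^*(\pi^\circ)\le(1-\eta)U^*(\pi^*)+\eta U^{\max},
\]
which gives $\reg(f)\ge(1-\eta)G$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Theorems~\ref{thm:main} and~\ref{thm:rest} determine the minimal regret and an optimal rule in the basic model of~\cite{ABTZ} for all parameters and all $n\ge3$. The conditions in our extensions are only sufficient. We have not determined the best constant in Theorem~\ref{thm:asym}, which lies in $[3/2,2]$. We do not claim that the threshold in Theorem~\ref{thm:actions} is sharp, or that the optimal rule there is unique. In view of Example~\ref{ex:anon}, it would also be interesting to find the exact analogue of Theorem~\ref{thm:main} for a Bayesian DM who sees identities.

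\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We first show that every deviation from an affine rule can be punished at a separating structure. Note that \eqref{L} implies $B>1$ and \eqref{H} implies $A<n-1$.

\begin{lemma}\label{lem:rigid}
Suppose that \eqref{L} and \eqref{H} hold strictly. Let $h:\{0,\dots,n\}\to\mathbb R$ satisfy $h(0)=h(n)=0$ and
\[
\Lambda(\pi):=(1-\mu)\E_{\pi_0}[h]-\mu\E_{\pi_1}[h]\le0\qquad\text{for every separating }\pi .
\]
Then $h\equiv0$.
\end{lemma}

\begin{proof}
For distinct $j,k\in\{1,\dots,n-1\}$ with $k\ge A$ and $j\le B$, the structure $\st{0,k}{j,n}$ gives
\begin{equation}\label{eq:pair}
\frac{x\,h(k)}{k}\le\frac{y\,h(j)}{n-j}.
\end{equation}

\emph{Step 1: $h(k)\le0$ for $k\ge A$, and $h(j)\ge0$ for $j\le B$.} Suppose that $h(k)>0$ for some $k\ge A$. By \eqref{eq:pair}, $h(j)>0$ for every $j\in\{1,\dots,n-1\}$ with $j\le B$. In particular $h(1)>0$. If $A\ge1$, then $\Lambda>0$ at $\st{1,k}{0,n}$, a contradiction. If $A<1$, then $B\ge2$, so also $h(2)>0$. Multiplying \eqref{eq:pair} for $(k,j)=(1,2)$ and for $(k,j)=(2,1)$ gives
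\[
\frac{x^2}{2}\le\frac{y^2}{(n-1)(n-2)},
\]
which contradicts $y<\kappa x$. The second assertion follows by mirroring, which replaces $h(k)$ by $-h(n-k)$.

\emph{Step 2.} Suppose that $h(i)>0$ for some $i$. By Step~1, $0<i<A<n-1$ and $h(n-1)\le0$. If $B\le n-1$, then $\Lambda>0$ at $\st{i,n}{0,n-1}$. If $B>n-1$, then $h(n-1)=0$ by Step~1, and $\Lambda>0$ at $\st{i,n-1}{0,n}$. Both structures are separating. Hence $h\le0$ everywhere, and by mirroring $h\ge0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that both conditions hold strictly. The structure $\st{0,n-1}{1,n}$ is separating, so $\reg(\rd)=e$. Let $f$ have error at most $e$ at every separating structure, as every optimal rule does. Let $h$ be $f$ minus its chord through $0$ and $n$. Then
\[
\err(f,\pi)=e+f(0)\Delta_0+(1-f(n))\Delta_1+\Lambda(\pi).
\]
The two middle terms are nonnegative, so Lemma~\ref{lem:rigid} gives $h\equiv0$. The same identity then gives $f(0)=0$ and $f(n)=1$. Thus $f=\rd$.

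Otherwise we may assume \eqref{eq:regime}, and we apply Theorem~\ref{thm:rest}(iii). If \eqref{L} fails, random dictator is not optimal. If \eqref{L} holds, then $B\ge2$ and $y=\kappa x$, so $\reg=e$ and random dictator is optimal but not uniquely so. In this last case \eqref{H} holds as well, since $A<1\le n-2$ and $\kappa\ge1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rest}}\label{app:rest}

We assume \eqref{eq:regime} throughout. Call a rule \emph{star-shaped} if $f(0)=0$, $f(n)=1$ and $f(k)/k$ is nonincreasing for $k\ge1$. The rules built from points of $Q$ in part (ii) are star-shaped. (For $n=3$, the definition of $Q$ forces $u=1$.)

\begin{lemma}\label{lem:upper}
Let $f$ be star-shaped, and let $(s,t,u)=(f(1),f(2),f(3))$.
\begin{enumerate}
\item[(a)] If $B\notin(1,2)$ and $f$ is affine on $\{2,\dots,n\}$, then $\reg(f)=\max\{R_0,R_1,R_2\}$.
\item[(b)] If $B\in(1,2)$ and $f$ is affine on $\{3,\dots,n\}$, then $\reg(f)=\max\{R_0,\dots,R_5\}$.
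\end{enumerate}
\end{lemma}

\begin{proof}
The table gives the lower bounds. For the upper bounds, fix $g$ in \eqref{eq:reg}. If $g(0)=1$, then $(f-g)(k)\le(1+s)k-1$ and $(g-f)(k)\le1-k/n$ for all $k$. So the expression in \eqref{eq:reg} is at most $R_0$.

If $g(0)=0$, let $j$ be the first of $1,2$ at which $g$ vanishes, and let $j=3$ if there is none. Then $(f-g)(k)\le kf(j)/j$ for all $k$. Let $\psi_3$ be $1-f$ with its value at $0$ changed to zero. For $j=1,2$, let $\psi_j$ be $\psi_3$ with its value at $j$ also changed to zero. Then $g-f\le\psi_j$. Writing $V_j:=\mu\max_{\pi_1}\E_{\pi_1}[\psi_j]$, we obtain
\begin{equation}\label{eq:V}
\reg(f)\le\max\{R_0,\ xs+V_1,\ xt/2+V_2,\ xu/3+V_3\}.
\end{equation}

(a) For $j=1,2$, let $\phi_j(k)=k/j$ if $B\le1$, and $\phi_j(k)=(n-k)/(n-j)$ if $B\ge2$. These two functions are nonnegative, affine and proportional to each other, and $\mu\phi_j(B)=c_j$. For $k\ge2$ we have $1-f(k)=(1-t)\frac{n-k}{n-2}\le(1-t)\phi_2(k)$, while $1-f(1)=(1-s)\phi_1(1)$. Hence
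\[
V_1\le c_2(1-t),\qquad V_2\le V_3\le\max\{c_1(1-s),\ c_2(1-t)\}.
\]
Since $s\ge t/2\ge u/3$, the claim follows from \eqref{eq:V}.

(b) Each $\psi_j$ is affine on $\{3,\dots,n\}$, so we may restrict $\pi_1$ to $\{0,1,2,3,n\}$. By linearity we may further restrict it to a pair with one point in $\{0,1\}$ and the other in $\{2,3,n\}$. If $\psi_j$ vanishes at a point of the pair, then $\mu\E_{\pi_1}[\psi_j]$ is at most one of
\[
c_1\psi_j(1),\qquad c_2\psi_j(2),\qquad \mu B\,\psi_j(3)/3 .
\]
As $\psi_1(1)=0$ and $s\ge t/2\ge u/3$, such a pair contributes at most $\max\{R_1,R_2,R_3\}$ to \eqref{eq:V}. The remaining possibilities are the pair $\{1,3\}$ with $j\ge2$, which contributes at most $R_4$, and the pair $\{1,2\}$ with $j=3$, which contributes $R_5$.
\end{proof}

\paragraph{Normalizing an arbitrary rule.}
Given a rule $f$, put
\[
\tilde f(k):=f(k)-f(0)(1-k/n)+\varepsilon k/n,
\]
where $\varepsilon\ge0$ is the largest number for which $\tilde f(2)\le1$ and $\tilde f(n)\le1$. The function $\tilde f$ need not take values in $[0,1]$. At every $\pi$ we have $\err(\tilde f,\pi)=\err(f,\pi)-f(0)\Delta_0-\varepsilon\Delta_1$. Hence, for $\tilde f$ and all $\pi$ and $g$, the expression in \eqref{eq:reg} is at most
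\[
\rho:=\reg(f)-f(0)\Delta_0-\varepsilon\Delta_1\le\reg(f).
\]
Let $(s,t,u):=(\tilde f(1),\tilde f(2),\tilde f(3))$. In each applicable row of the table, that expression equals $R_i$ plus a nonnegative multiple of $1-\tilde f(n)$. Therefore
\begin{equation}\label{eq:norm}
R_i(s,t,u)\le\rho,\qquad t\le1,\qquad\text{and}\qquad \tilde f(n)=1\ \text{ if }t<1 .
\end{equation}

\begin{proof}[Proof of part (i)]
The combination $c_1\max\{R_0,R_1\}+xR_2$ does not depend on $s$. It equals
\[
\Phi(t):=c_1\max\{D,\ c_2(1-t)\}+x^2t/2+xc_1 .
\]
If $B\le1$, then $2c_1c_2=(\mu B)^2>x^2$. If $B\ge2$, then $2c_1c_2=y^2/\kappa^2\ge x^2$. So $\Phi$ is nonincreasing up to $1-D/c_2$ and strictly increasing afterwards.

\emph{Lower bound.} Normalize any rule $f$. If $B\ge2$, then $D^+<y/n=c_2(1-2/n)$. So $t^*>2/n$, and $t^*$ minimizes $\Phi$ on $(-\infty,1]$.

If $B\le1$, then $t^*$ minimizes $\Phi$ on $[2/n,1]$, and we may assume $t\ge2/n$. Indeed, if $t<2/n$, then $\tilde f(n)=1$, and the structure $\st{0,n}{0,1}$ with $g=\mathbf 1_{\{1\}}$ gives $x/n+c_1(1-s)\le\rho$. So raising $t$ to $2/n$ keeps $R_0,R_1,R_2\le\rho$.

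In both cases $\max\{D,c_2(1-t^*)\}=D^+$, and
\[
\reg(f)\ge\rho\ge\frac{\Phi(t)}{x+c_1}\ge\frac{\Phi(t^*)}{x+c_1}=xs^*+D^+ .
\]

\emph{Upper bound.} At $(s^*,t^*)$ we have $\max\{R_0,R_1\}=R_2=xs^*+D^+$. By Lemma~\ref{lem:upper}(a), it suffices to check that $f^*$ is a star-shaped rule. Clearly $s^*\le1$ and $2/n\le t^*\le1$. The remaining requirement $s^*\ge t^*/2$ is equivalent to $D^+\le c_1(1-t^*/2)$.

If $t^*>2/n$, then $D^+=c_2(1-t^*)$, and
\[
c_2(1-t^*)\le c_1\frac{n-1}{n-2}(1-t^*)\le c_1(1-t^*/2).
\]
If $t^*=2/n$, then $B\le1$, and the requirement follows from
\begin{equation}\label{eq:gap}
c_1(1-1/n)-D=\Delta_0+(n-1)\Delta_1>0\qquad(B\le1).
\end{equation}
\end{proof}

\begin{proof}[Proof of part (ii)]
By Lemma~\ref{lem:upper}(b), it suffices to find a point of $Q$ at which all $R_i\le\reg$.

At $(1/n,2/n,3/n)$ we have $R_2=R_4=R_5=e$, because the corresponding benchmarks never err. We also have $R_0,R_1,R_3<e$ there, because those structures are not separating. Since $R_2,R_4,R_5$ strictly decrease in $s$, raising $s$ slightly shows that
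\begin{equation}\label{eq:below}
\reg<e=\reg(\rd).
\end{equation}

Now normalize an optimal rule, so that \eqref{eq:norm} holds with $\rho\le\reg<e$. We move $(s,t,u)$ into $Q$ while keeping all $R_i\le\rho$.

If $t<1$, the structure $\st{0,n}{1,2}$ gives $R_5(s,t,3/n)\le\rho$. So in this case we may assume $u\ge3/n$. It follows that $s>1/n$: otherwise $R_2\ge e$ if $t\ge2/n$, and $R_5\ge e$ if $t<2/n$.

If $s\ge1$, the point $(1,1,1)\in Q$ will do, since there all $R_i\le x+D^+$, and $x+D^+\le\max\{R_0,R_1\}(s,t,u)$. So let $1/n<s<1$, and put
\[
\gamma:=\frac{1-s}{n-1}\in(0,s),\qquad w:=\mu(1-s),\qquad z:=\mu(B-1)>0 .
\]
Then $3/n\le s+2\gamma\le1$, and
\[
R_2=w+\frac{xt}{2}-z\gamma,\qquad R_4=w+\frac{xt}{2}-z\,\frac{u-s}{2},\qquad R_5=w+\frac{xu}{3}-z(t-s).
\]
Note also that $R_3\le R_1$ whenever $t\le u\le1$, since $c_2=\mu B/2$.

\emph{Case 1: $t\ge s+\gamma$.} Let $t':=\min\{t,2s\}$ and $u':=\min\{1,3t'/2\}$. Then $t'\ge s+\gamma$ and $u'\ge\max\{t',s+2\gamma\}$. So $(s,t',u')\in Q$, and at this point $R_4,R_5\le R_2$ and $R_3\le R_1$. The values of $R_0$ and $R_2$ have not increased. The value of $R_1$ has changed only if $t'=2s<t$, and then
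\[
R_1\le xs+y\,\frac{1-2s}{n-2}\le xs+y\,\frac{1-s}{n-1}=R_2 .
\]

\emph{Case 2: $t<s+\gamma$.} Here $t<1$, so $u\ge3/n$. First replace $u$ by $u':=\min\{u,s+2\gamma\}$. If this changes $u$, then $R_5$ decreases, and afterwards $R_4=R_2$ and $R_3\le R_1$.

Next replace $t$ by $t':=\max\{t,2u'/3\}$. If this changes $t$, then $R_1$ and $R_5$ decrease. Afterwards $R_2\le R_4\le R_5$, because $t'/2=u'/3$ and
\[
\gamma\ge(u'-s)/2\ge t'-s,
\]
where the last inequality is equivalent to $u'\le3s$. Finally, $3/n\le u'\le1$ and $2u'/3\le t'\le\min\{1,2s\}$, so $(s,t',u')\in Q$.
\end{proof}

\begin{proof}[Proof of part (iii)]
If $B\le1$, then at $\rd$ we have $R_2-R_1=\mu B/2>0$, and $R_2>R_0$ by \eqref{eq:gap}. By Lemma~\ref{lem:upper}(a), raising $f(1)$ slightly lowers the regret. If $1<B<2$, random dictator is not optimal by \eqref{eq:below}.

If $B\ge2$, then $\reg(\rd)=e=\Phi(2/n)/(x+c_1)$ and $t^*>2/n$, so $f^*\ne\rd$. On $[2/n,t^*]$ the function $\Phi$ has slope $(x^2-y^2/\kappa^2)/2$. Hence $\reg=e$ if $y=\kappa x$, and $\reg<e$ if $y>\kappa x$.
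\end{proof}

\paragraph{Analysis of Example~\ref{ex:nonmono}.}
Here $\Phi$ is strictly increasing on $[2/n,1]$. For an optimal $f$, the lower bound in part (i) is tight. This forces $\rho=\reg(f)$, hence $\tilde f=f$, and also $f(2)\le2/n$. The inequality $R_2\le\reg$ at $t=2/n$ then gives $f(1)\ge s^*=1/n+1/3>2/n$.

\section{Proof of Theorem~\ref{thm:asym}}\label{app:asym}

A vertex of $\{0,1\}^n$ is even or odd according to the sum of its coordinates. A distribution on the vertices is \emph{nearly even} if its support contains at most one odd vertex. \emph{Nearly odd} is defined likewise.

\begin{lemma}\label{lem:parity}
Let $q\in[0,1]^n$.
\begin{enumerate}
\item[(a)] The point $q$ is the mean of a nearly even distribution, and of a nearly odd one.
\item[(b)] If $\sum_i\min\{q_i,1-q_i\}\ge2$, then for either parity, $q$ is the mean of a distribution on vertices of that parity that avoids any three prescribed vertices.
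\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a distribution with mean $q$ and least mass on odd vertices. Suppose that its support contains two odd vertices. Exchanging a coordinate in which they differ produces two even vertices with the same vector sum, so the odd mass can be reduced, a contradiction. The other parity is the same.

(b) After flipping coordinates we may assume that all $q_i\le1/2$. Then $2q$ lies in the polytope $\{p\in[0,1]^n:\sum_ip_i\ge4\}$, whose vertices are $0/1$ vectors. So $q$ is a mixture of centers of faces of the cube of dimension at least $4$, and hence of centers of $4$-dimensional faces. In such a face, the vertices of a given parity form four antipodal pairs. One pair avoids the three prescribed vertices, and its midpoint is the center.
\end{proof}

\paragraph{Optimality.}
Following an agent in $I$ has error $e$ at every structure, so it suffices to prove $\reg\ge e$. By \eqref{eq:obed}, $x_i+y_i<\min\{\mu,1-\mu\}$ for all $i$. Let $q_i$ be the point of the nonempty interval $J_i:=[1-y_i/e,\ x_i/e]$ that is closest to $1/2$. Then $q\in(0,1)^n$ and $\sum_i\min\{q_i,1-q_i\}=d$. Define
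\[
\alpha_i:=\frac{x_i-eq_i}{1-\mu-e}\in[0,1),\qquad \beta_i:=1-\frac{y_i-e(1-q_i)}{\mu-e}\in(0,1].
\]
The stated ranges hold because the two numerators are nonnegative and sum to $x_i+y_i-e$. For $i\in I$ we have $\alpha_i=0$ and $\beta_i=1$. So distributions with means $\alpha$ and $\beta$ are supported on the disjoint sets $F_0$ and $F_1$ respectively, where $F_\omega:=\{v:v_i=\omega\text{ for all }i\in I\}$.

Using Lemma~\ref{lem:parity}, choose:
\begin{itemize}
\item nearly even $\sigma$ and $\tau'$, with means $\alpha$ and $\beta$;
\item nearly odd $\sigma'$ and $\tau$, with means $\alpha$ and $\beta$;
\item $\nu$ on the even vertices, with mean $q$, avoiding the supports of $\sigma'$ and $\tau$;
\item $\nu'$ on the odd vertices, with mean $q$, avoiding the supports of $\sigma$ and $\tau'$.
\end{itemize}
Each of $\nu,\nu'$ has to avoid at most two vertices of its own parity. Define $\pi$ and $\pi'$ by
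\begin{align*}
(1-\mu)\pi_0&=e\nu+(1-\mu-e)\sigma, & \mu\pi_1&=e\nu'+(\mu-e)\tau,\\
(1-\mu)\pi_0'&=e\nu'+(1-\mu-e)\sigma', & \mu\pi_1'&=e\nu+(\mu-e)\tau'.
\end{align*}
Both structures have the prescribed marginals and are separating. For every rule $f$,
\begin{equation}\label{eq:sum}
\err(f,\pi)+\err(f,\pi')\ge e\,\E_\nu[f+(1-f)]+e\,\E_{\nu'}[f+(1-f)]=2e .
\end{equation}
Hence $\reg(f)\ge e$.

\paragraph{The set of optimal rules.}
Let $d>2$. For $i\notin I$, move $q_i$ slightly into the interior of $J_i$, keeping $q\in(0,1)^n$ and $\sum_i\min\{q_i,1-q_i\}>2$. Then $0<\alpha_i,\beta_i<1$ for $i\notin I$. Fix $\sigma'$, $\tau$ and $\nu$, with $\supp\nu$ affinely spanning $\mathbb R^n$. To obtain such a $\nu$, apply Lemma~\ref{lem:parity}(b) to the $2n$ points at a small fixed distance from $q$ along the coordinate directions, and average.

Let $f$ be optimal. Its error is at most $e$ at every separating structure. By \eqref{eq:sum} it equals $e$ at $\pi$ and $\pi'$, for any choice of $\sigma,\tau',\nu'$ that makes both separating. So $\pi_0$ maximizes $\E[f]$ among the distributions with mean $(a_i)_i$ that avoid $\supp\pi_1$. By linear programming duality there is an affine $\ell$ such that
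\[
f=\ell\ \text{ on }\supp\pi_0,\qquad f\le\ell\ \text{ outside }\supp\pi_1 .
\]
In the same way there is an affine $\ell'$ such that $f=\ell'$ on $\supp\pi_1'$ and $f\ge\ell'$ outside $\supp\pi_0'$. Both agree with $f$ on $\supp\nu$. So $\ell=\ell'$, and this function does not depend on $\sigma,\tau',\nu'$.

Take any vertex $v$, and require $\nu'$ to avoid $v$ as a third vertex. If $v\notin F_0\cup F_1$, then $v$ lies outside $\supp\pi_1$ and $\supp\pi_0'$, so $f(v)=\ell(v)$. If $v\in F_0$, write $\alpha=\eta v+(1-\eta)\tilde\alpha$ with $\eta\in(0,1)$ and $\tilde\alpha\in[0,1]^n$. Take $\sigma$ to be the corresponding mixture of $v$ and a nearly even distribution with mean $\tilde\alpha$, and choose $\nu'$ accordingly. Both structures are again separating and $v\in\supp\pi_0$, so $f(v)=\ell(v)$. If $v\in F_1$, do the same with $\tau'$. Thus $f$ is affine.

An affine map $\{0,1\}^n\to[0,1]$ is a convex combination of the rules $0$, $1$, $v_i$ and $1-v_i$. Their errors at every structure are $\mu$, $1-\mu$, $x_i+y_i$ and $1-x_i-y_i$. All of these exceed $e$, except for the rules $v_i$ with $i\in I$. So $f$ is a convex combination of the latter. Conversely, every such combination has error $e$ at every structure, and is therefore optimal.

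\paragraph{The constant.}
Take three identical agents with $a<1/3$, $b>2/3$ and $x_1<y_1$. Then $d=3x_1/(x_1+y_1)$ can be arbitrarily close to $3/2$. Separating structures exist, so following any one agent has regret $e$. Let $f$ be random dictator raised by a small $\eta>0$ at all non-unanimous profiles. We show that $\reg(f)<e$.

Regret is convex in $\pi$, so it suffices to check the finitely many extreme structures. At the non-separating ones, the regret is below $e$ for small $\eta$.

In each state, the set of agents who are wrong is empty with positive probability. In an extreme structure, its nonempty values form a minimal balanced family~\cite{Shapley}, that is, a minimal family admitting positive weights that cover each agent equally. On three agents these families are of four types: the whole set, the three singletons, the three pairs, and a singleton with its complement. The conditional probability of disagreement is then $c$ times the error rate in that state, with $c=0,3,3/2,2$ respectively.

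The first type produces the unanimous profile of the other state. Two different types among the last three also share a profile. So a separating extreme structure uses the same type in both states, with $c>0$. There the regret of $f$ is $e+\eta c(x_1-y_1)<e$. \qed

\section{Proof of Theorem~\ref{thm:actions}}\label{app:actions}

Since $M_r\ge\delta\mu$ and $\sum_rM_r=\mu$, we have $\delta\le1/m\le1/2$. Hence $n\ge4m$, and $\varepsilon:=m/n$ satisfies $\varepsilon/(1-\varepsilon)\le\delta$. Let $C_r\subseteq K_r$ be the cone of nonnegative vectors supported on the states in which $r$ is a best action. Below, sums over $r'$ range over $r'\ne r$.

\begin{lemma}\label{lem:split}
There are vectors $Z_r\in C_r$ and $T_{rr'}\in K_r\cap K_{r'}$, for $r\ne r'$, such that for every $r$,
\begin{equation}\label{eq:split}
M_r=Z_r+(1-\varepsilon)\sum_{r'}T_{rr'}+\varepsilon\sum_{r'}T_{r'r}.
\end{equation}
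\end{lemma}

\begin{proof}
The pointed polyhedral cone $K_r$ is generated by its extreme rays. If no other action ties with $r$ on such a ray, then only nonnegativity constraints are tight on it. So it is a coordinate ray, and it lies in $C_r$. Hence
\begin{equation}\label{eq:cone}
K_r=C_r+\sum_{r'}(K_r\cap K_{r'}).
\end{equation}
Let $\mathcal T$ be the set of families $T$ with $T_{rr'}\in K_r\cap K_{r'}$ and $(1-\varepsilon)\sum_{r'}T_{rr'}\le M_r$ for all $r$. It is nonempty, compact and convex. For $T\in\mathcal T$, let $\Gamma(T)$ be the set of $T'\in\mathcal T$ such that
\[
M_r-\varepsilon\sum_{r'}T_{r'r}-(1-\varepsilon)\sum_{r'}T'_{rr'}\in C_r\qquad\text{for all }r .
\]
We have $\varepsilon\sum_{r'}T_{r'r}\le\frac{\varepsilon}{1-\varepsilon}\sum_{r'}M_{r'}\le\delta\mu$. By the margin assumption, $M_r-\varepsilon\sum_{r'}T_{r'r}\in K_r$, so $\Gamma(T)$ is nonempty by \eqref{eq:cone}. The correspondence $\Gamma$ has convex values and a closed graph. Kakutani's fixed point theorem gives $T\in\Gamma(T)$, which is \eqref{eq:split}.
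\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
Summing \eqref{eq:split} over $r$ shows that the vectors $Z_r$ and $T_{rr'}$ add up to $\mu$. They therefore define a joint distribution of the state and a \emph{label}: the label $r$ occurs together with state $\omega$ with probability $Z_r(\omega)$, and the label $(r,r')$ with probability $T_{rr'}(\omega)$.

For a key $\theta\in\{0,\dots,m-1\}$, define $\pi^\theta$ as follows. At label $r$, all agents recommend $r$. At label $(r,r')$, let $j:=(o(\omega)+\theta)\bmod m$, and choose the size $m+j$ or $m-j$ with equal probability. A uniformly random set of agents of this size recommends $r'$, and the others recommend $r$. Each agent is in this set with probability $m/n=\varepsilon$, so $\pi^\theta$ has the prescribed marginals by \eqref{eq:split}.

The size of the set lies in $\{1,\dots,2m-1\}$, and is thus below $n/2$. So a unanimous profile occurs only at a label $r$, where $r$ is a best action in the realized state. At any other profile, the size of the minority reveals $j$, and together with $\theta$ it reveals $o(\omega)$. Hence the Bayesian DM obtains $U^{\max}$ at every $\pi^\theta$, even from anonymous reports.

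Now let $\theta$ be uniform. Given the label, the profile is then independent of the state. Even a DM who saw the label would thus hold a belief proportional to $Z_r$ or $T_{rr'}$, and at this belief every action recommended in the profile is optimal. So no rule has average utility above that of random dictator, which is $U^{\mathrm{rd}}$. Every rule therefore has regret at least $U^{\max}-U^{\mathrm{rd}}$ at some $\pi^\theta$. Random dictator never has more, which completes the proof.
\end{proof}

\end{document}
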